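\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\res}{\mathbf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\gcl}{gcl}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\embd}{emb\,dim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

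\begin{document}
\title{Multiplicities and minimal Gorenstein covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\res[\![x_1,\dots,x_n]\!]/I$ be a local Artin algebra, $n\geq2$. We prove that every Gorenstein cover of $A$, of any embedding dimension, has length at least $2e(I)/n!$. We also find the optimal constant in Lech's inequality for algebras of given type $\tau$, namely $\ell(A)\geq(1+\tau^{-1/(n-1)})\,e(I)/n!$. In embedding dimension two, over an infinite field, we solve the minimal Gorenstein cover problem: the Gorenstein colength is $e(I)-\ell(A)$ and the minimal covers are given by the minimal reductions of $I$. Over $\mathbb Q$, one of them can be found in polynomial time. In embedding dimension three, we show that computing the Gorenstein colength is NP-hard and that minimal covers may need arbitrarily many variables.
\end{abstract}

\maketitle

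\section{Introduction}

Let $A=R/I$ be a local Artin $\res$-algebra, where $R=\res[\![x_1,\dots,x_n]\!]$. A Gorenstein cover of $A$ is a local Artin Gorenstein $\res$-algebra $G$ together with a surjection onto $A$. The least value of $\ell(G)-\ell(A)$ is Ananthnarayan's Gorenstein colength $\gcl(A)$. As in \cite{Ana08}, no restriction is placed on the embedding dimension of $G$. The subject is driven by two questions, which go back to \cite{Ana08} and are the starting point of Elias, Homs and Mourrain in \cite{EHM}:

\medskip

{\sc Question A}: Is there a formula, or a good algorithm, for $\gcl(A)$?

\medskip

{\sc Question B}: What do the covers attaining $\gcl(A)$ look like?

\medskip

Most of what is known concerns $\gcl(A)\leq2$. Such rings were studied through self-dual ideals by Teter \cite{Tet74}, Huneke and Vraciu \cite{HV06} and Ananthnarayan \cite{Ana08}, and through inverse systems in \cite{ES17} and \cite{EH18}. Their minimal covers need no extra variables, and \cite{EHM} gives algorithms that compute all of them. For larger colength, \cite{EHM} bounds the number of variables of a minimal cover, but does not decide whether extra variables are ever needed. In \cite{Ana09}, Ananthnarayan computes the colength for powers of parameter ideals in characteristic zero. He also observes that, for $n=2$, the best covers \emph{among the quotients of $R$} come from minimal reductions of $I$.

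\bigskip

Here we study both questions in arbitrary colength. We answer them in embedding dimension two, and we show that in embedding dimension three there is no polynomial time algorithm unless $\mathrm P=\mathrm{NP}$. The positive answer comes from an inequality for the Hilbert--Samuel multiplicity $e(I)$ that holds in every dimension.

Section 2 collects the facts on duality that we need. In section 3 we prove that, for $n\geq 2$, every Gorenstein cover $G$ of $A$ satisfies
\[
\ell(G)\ \geq\ \frac{2\,e(I)}{n!}\qquad\text{(Theorem \ref{cover})},
\]
and that, if $A$ has Cohen--Macaulay type $\tau$, then
\[
\ell(A)\ \geq\ \left(1+\tau^{-1/(n-1)}\right)\frac{e(I)}{n!}\qquad\text{(Theorem \ref{type})}.
\]
The constants are optimal for all $n$ and $\tau$. The classical inequality of Lech \cite{Lec60} is $\ell(A)\geq e(I)/n!$, so it improves by a factor of two for Gorenstein ideals. Refinements of Lech's inequality by lower order terms can be found in \cite{HSV} and \cite{MS}. The closest earlier result is a bound of Hanes \cite{Han03} in terms of the number of generators of $I$, see Remark \ref{hanes}.

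Section 4 treats $n=2$. Theorem \ref{two} gives $\gcl(A)=e(I)-\ell(A)$ and describes all minimal covers, and Corollary \ref{poly} computes one in polynomial time. Finally, section 5 treats $n=3$. Theorem \ref{formula} determines the colength of a family of level algebras attached to line arrangements. We deduce that every graph $\Gamma$ without isolated vertices gives an algebra with
\[
\gcl(A_\Gamma)=\ell(A_\Gamma/\soc A_\Gamma)+\vc(\Gamma)\qquad\text{(Theorem \ref{hard})},
\]
where $\vc(\Gamma)$ is the vertex cover number. We also deduce that no bound on the embedding dimension of minimal covers can depend only on that of $A$ (Theorem \ref{extra}).

\section{Inverse systems and the canonical trace}

Throughout, $n\geq2$, $\m$ is the maximal ideal of $R$, and $I$ is $\m$-primary. The field $\res$ is arbitrary until the end of section 3. We write $\tau(A)=\dim_\res\soc A$ for the type of $A=R/I$, and $e(I)=\lim_t n!\,\ell(R/I^t)/t^n$.

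The ring $R$ acts on $S=\res[y_1,\dots,y_n]$ by contraction, denoted by $\circ$. The inverse system $I^\perp=\{F\in S\mid I\circ F=0\}$ has length $\ell(A)$ and is minimally generated by $\tau(A)$ elements. For an $R$-module $M$ of finite length, set
\[
M^\vee=\Hom_\res(M,\res)\cong\Ext^n_R(M,R).
\]
We call $M$ \emph{self-dual} if $M\cong M^\vee$. The canonical module of $A$ is $\omega_A=A^\vee\cong I^\perp$.

Let $\pi:G\to A$ be a Gorenstein cover and let $\n$ be the maximal ideal of $G$. We always choose lifts to $G$ of the classes of $x_1,\dots,x_n$. This gives a homomorphism $R\to G$, not necessarily surjective, for which $\pi$ is $R$-linear. We also fix a linear form $\lambda:G\to\res$ that does not vanish on $\soc G$. The bilinear form $\lambda(gh)$ is non-degenerate, so $G$ is a self-dual $R$-module. The orthogonal of an ideal $\fa$ of $G$ is $(0:\fa)\cong(G/\fa)^\vee$.

\begin{definition}
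The \emph{canonical trace} $\tr(A)$ is the sum of the images of all $A$-linear maps $\omega_A\to A$.
\end{definition}

For Gorenstein covers, the following observation is in \cite[Section 3]{Ana08}. We will need it for modules as well.

\begin{lemma}\label{basic}
Let $\pi:M\to A$ be a surjection from a self-dual $R$-module. Then
\[
\ell(M)\geq\ell(A)+\ell(A/\tr(A)).
\]
If $\pi$ is a Gorenstein cover with kernel $\fa$, then $\pi(0:\fa)\subseteq\tr(A)$.
\end{lemma}

\begin{proof}
The dual of $\pi$ embeds $\omega_A$ in $M^\vee\cong M$. Since $\pi(\omega_A)\subseteq\tr(A)$, the module $M/\omega_A$ maps onto $A/\tr(A)$. For the last statement, use $(0:\fa)\cong\omega_A$.
\end{proof}

\begin{theorem}[Ananthnarayan]\label{trace}
If $Q\subset R$ is generated by a system of parameters, then $\tr(R/Q^t)=Q^{t-1}/Q^t$ for all $t\geq1$.
\end{theorem}

This is \cite[Theorem 3.13]{Ana09}, and it holds in every characteristic.

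\section{Using Frobenius powers to bound Gorenstein covers}

Assume for a moment that $\res$ has characteristic $p>0$, and let $q$ be a power of $p$. The endomorphism $f\mapsto f^q$ of $R$ is flat \cite{Kun69}. Base change along it is therefore an exact functor $\Phi_q$, and it commutes with $\Ext^n_R(-,R)$. We have $\Phi_q(R/I)=R/I^{[q]}$, where $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. Hence, for $M$ of finite length,
\begin{equation}\label{frob}
\ell(\Phi_qM)=q^n\ell(M),\qquad (\Phi_qM)^\vee\cong\Phi_q(M^\vee).
\end{equation}
It is well known in Hilbert--Kunz theory that Lech's inequality then follows from $I^{[q]}\subseteq I^q$. We will use duality to bound the length of $I^q/I^{[q]}$ from below. The next lemma allows us to work in positive characteristic.

\begin{lemma}\label{modp}
Let $M\to A=R/I$ be a surjection from a self-dual module. There is a surjection $M'\to A'=R'/I'$ of the same kind, where $R'$ is the power series ring in $n$ variables over an infinite field of positive characteristic, such that
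\[
\ell(M')=\ell(M),\quad\ell(A')=\ell(A),\quad\tau(A')=\tau(A),\quad e(I')\geq e(I).
\]
\end{lemma}

\begin{proof}
Extending the field changes none of these numbers. So it suffices to pass from characteristic zero to a finite field.

Choose polynomial generators of $I$, including all monomials of some degree. Choose a monomial basis of $A$ and a basis of $M$. Finitely many matrices describe the two module structures, the isomorphism $M\cong M^\vee$, the surjection $M\to A$, and the map $(x_1,\dots,x_n):A\to A^n$, whose kernel is $\soc A$. Let $D\subset\res$ be a finitely generated subring containing their entries and the coefficients of the generators. These generators define an ideal $I_D$ of $D[x]=D[x_1,\dots,x_n]$.

After inverting a non-zero element of $D$, the module $D[x]/I_D$ is free on the chosen basis, and each matrix keeps its rank modulo every maximal ideal. Reducing modulo one maximal ideal gives $M'\to A'$ over a finite field, with the same lengths and type. For every $t$, the $D$-module $D[x]/I_D^t$ is finitely generated, so its fibers have dimension at least its rank. Thus $\ell(R'/I'^t)\geq\ell(R/I^t)$, and $e(I')\geq e(I)$.
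\end{proof}

\begin{theorem}\label{cover}
Every self-dual $R$-module $M$ that maps onto $R/I$ has length at least $2e(I)/n!$. In particular, this holds for every Gorenstein cover of $R/I$.
\end{theorem}

\begin{proof}
By Lemma \ref{modp}, we may assume that $\res$ is infinite of characteristic $p>0$. Let $Q$ be a minimal reduction of $I$. It is generated by a system of parameters, $e(Q)=e(I)$, and there is an integer $c$ with $I^{t+c}\subseteq Q^t$ for all $t$.

For $q>c$ we have $I^{[q]}\subseteq Q^{q-c}$. By \eqref{frob}, $\Phi_qM$ is a self-dual module, and it maps onto $R/Q^{q-c}$. Lemma \ref{basic} and Theorem \ref{trace} give
\[
q^n\ell(M)\geq\ell(R/Q^{q-c})+\ell(R/Q^{q-c-1}).
\]
Divide by $q^n$ and let $q$ tend to infinity.
\end{proof}

The bound is asymptotically attained on the powers of any ideal:

\begin{corollary}
For every $\m$-primary ideal $I$,
\[
\lim_{t\to\infty}\frac{n!\,\gcl(R/I^t)}{t^n}=e(I).
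\]
\end{corollary}

\begin{proof}
The idealization $A\ltimes\omega_A$ is a Gorenstein cover of any $A$, of length $2\ell(A)$. Together with Theorem \ref{cover}, this gives
$2t^ne(I)/n!-\ell(R/I^t)\leq\gcl(R/I^t)\leq\ell(R/I^t)$.
\end{proof}

\subsection{Rings of arbitrary type}

If $A$ is Gorenstein, then it covers itself, and $\ell(A)\geq2e(I)/n!$. To extend this to any type, we replace Theorem \ref{trace} by an inequality of Minkowski type. Its geometric content is a case of the complemented Brunn--Minkowski inequality of Milman and Rotem \cite{MR14}. We include the short argument.

\begin{lemma}\label{mink}
Let $K\subseteq R$ be an ideal and $E\subseteq R^\tau$ a submodule, both of finite colength. Then
\[
\ell(R^\tau/KE)^{1/n}\leq\ell(R^\tau/E)^{1/n}+\bigl(\tau\,\ell(R/K)\bigr)^{1/n}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\tau=1$. Initial ideals for a local degree order preserve colength, and the initial ideal of $KE$ contains the product of those of $K$ and $E$. So we may assume that $K$ and $E$ are monomial.

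For a monomial ideal $J$ of finite colength, let $\mathcal N(J)$ be the union of the orthants $\alpha+\mathbb R^n_{\geq0}$ with $x^\alpha\in J$. Its complement in $\mathbb R^n_{\geq0}$ is star-shaped and has volume $\ell(R/J)$. For a unit vector $u\in\mathbb R^n_{\geq0}$, put $\rho_J(u)=\min\{t\geq0\mid tu\in\mathcal N(J)\}$. In polar coordinates,
\[
\ell(R/J)=\frac1n\int\rho_J(u)^n\,du.
\]
Since $\mathcal N(KE)=\mathcal N(K)+\mathcal N(E)$, we have $\rho_{KE}\leq\rho_K+\rho_E$. The claim is now the triangle inequality in $L^n$.

In general, let $E_i$ be the ideal formed by the $i$-th coordinates of those elements of $E$ whose later coordinates vanish. Then $\ell(R^\tau/E)=\sum_i\ell(R/E_i)$ and $(KE)_i\supseteq KE_i$. Therefore
\[
\ell(R^\tau/KE)\leq\sum_{i=1}^\tau\left(\ell(R/E_i)^{1/n}+\ell(R/K)^{1/n}\right)^n,
\]
and we conclude by the triangle inequality for the $n$-norm on $\mathbb R^\tau$.
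\end{proof}

\begin{theorem}\label{type}
If $A=R/I$ has type $\tau$, then
\[
\ell(A)\geq\left(1+\tau^{-1/(n-1)}\right)\frac{e(I)}{n!}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{modp}, applied to $M=A\oplus\omega_A$, we may assume that $\res$ has characteristic $p>0$. By \eqref{frob}, $(I^{[q]})^\perp\cong\Phi_q(I^\perp)$, so there is a surjection $\psi:R^\tau\to(I^{[q]})^\perp$. Let $E$ be the preimage of the submodule $(I^q)^\perp$. Then
\[
\ell(R^\tau/E)=q^n\ell(A)-\ell(R/I^q).
\]
For $0<s<q$ we have $\psi(I^sE)=I^s\circ(I^q)^\perp\subseteq(I^{q-s})^\perp$, and hence
\[
\ell(R^\tau/I^sE)\geq q^n\ell(A)-\ell(R/I^{q-s}).
\]
Set $\delta=n!\,\ell(A)/e(I)-1$, which is non-negative by the first formula. Fix $0<\varepsilon<1$ and apply Lemma \ref{mink} with $K=I^s$, where $s=\lfloor\varepsilon q\rfloor$. Dividing all lengths by $q^ne(I)/n!$ and letting $q$ tend to infinity, we get
\[
\delta+1-(1-\varepsilon)^n\leq\left(\delta^{1/n}+\tau^{1/n}\varepsilon\right)^n.
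\]
Both sides are polynomials in $\varepsilon$ with constant term $\delta$. Comparing their linear terms gives $1\leq\delta^{(n-1)/n}\tau^{1/n}$, that is, $\delta\geq\tau^{-1/(n-1)}$.
\end{proof}

By completion, the theorem holds in every regular local ring of dimension $n\geq 2$ that contains a field. Compressed algebras show that the constant cannot be improved for any $n$ and $\tau$.

\begin{example}
Let $\res$ be infinite and fix $\tau$. For large $t$, let $r$ be the least integer with $\tau\dim S_r\geq\dim S_t$, so that $r/t\to\tau^{-1/(n-1)}$. By \cite{Iar84}, $\tau$ general forms of degree $t+r$ generate the inverse system of an algebra $R/I$ of type $\tau$ with Hilbert function $\min\{\dim S_i,\tau\dim S_{t+r-i}\}$. Then $I\subseteq\m^t$, so $e(I)\geq t^n$, while
\[
\ell(R/I)\leq\binom{t+n}{n}+\tau\binom{r+n}{n}=\left(1+\tau^{-1/(n-1)}+o(1)\right)\frac{t^n}{n!}.
\]
\end{example}

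\begin{remark}\label{hanes}
Hanes \cite{Han03} also compares Frobenius powers with ordinary powers. For an ideal of $R$ with $\mu$ generators, his bound improves Lech's inequality by the factor $\mu/(\mu^{1/(n-1)}-1)^{n-1}$. If $n=2$, then $\mu=\tau+1$ and this is the factor in Theorem \ref{type}. If $n\geq3$, then $\mu$ is unbounded even for Gorenstein ideals, and his factor tends to $1$ as $\mu$ grows.
\end{remark}

\section{Minimal Gorenstein covers in two variables}

From now on, $\res$ is infinite. In this section $n=2$. Let $\overline I$ be the integral closure of $I$, and let $r=\ord(I)=\ord(\overline I)$ be the largest integer with $I\subseteq\m^r$. We use three known facts.
\begin{enumerate}
\item[(a)] An integrally closed $\m$-primary ideal $J$ is minimally generated by $\ord(J)+1$ elements \cite[Chapter 14]{HS06}. So $\overline I$ is the ideal of maximal minors of an $(r+1)\times r$ Hilbert--Burch matrix $\Theta$ with entries in $\m$.
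\item[(b)] The ideal $K$ of minors of order $r-1$ of $\Theta$ is Lipman's adjoint of $I$. In particular, it is integrally closed \cite[Theorem 18.5.1]{HS06}.
\item[(c)] We have $e(I)=\ell(R/\overline I)+\ell(R/K)$, see \cite[Proposition 3.3]{Lip94}.
\end{enumerate}

\begin{lemma}\label{adj}
With this notation, $\tr(R/\overline I)\subseteq K/\overline I$.
\end{lemma}

\begin{proof}
The canonical module of $R/\overline I$ is presented by the transpose of $\Theta$. A map from it to $R/\overline I$ sends its generators to the entries of a vector $v\in R^r$ with $\Theta v\in\overline IR^{r+1}$. Cramer's rule, applied to each $r\times r$ submatrix of $\Theta$, gives $v_i\overline I\subseteq K\overline I$. By the determinant trick, $v_i$ is integral over $K$. Hence $v_i\in K$ by (b).
\end{proof}

\begin{theorem}\label{two}
Let $A=\res[\![x_1,x_2]\!]/I$ be a local Artin algebra.
\begin{enumerate}
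\item[(i)] We have $\gcl(A)=e(I)-\ell(A)$.
\item[(ii)] This number is the least colength of a self-dual ideal of $A$.
\item[(iii)] If $I\subseteq\m^2$, the minimal Gorenstein covers of $A$ are, up to isomorphism over $A$, exactly the rings $R/Q$ with $Q$ a minimal reduction of $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A minimal reduction $Q$ of $I$ is a complete intersection, so $R/Q$ is a Gorenstein cover of length $e(I)$. By Theorem \ref{cover}, no cover is shorter.

\smallskip
(ii) Let $\phi:\omega_A\to A$ be any $A$-linear map. By Lemma \ref{adj}, it sends the submodule $\omega_{R/\overline I}$, which has colength $\ell(\overline I/I)$, into $K/I$. Using (c),
\[
\ell(\phi(\omega_A))\leq\ell(\overline I/I)+\ell(K/I)=2\ell(A)-e(I).
\]
A self-dual ideal is a quotient of $\omega_A$, so its colength is at least $e(I)-\ell(A)$. On the other hand, every $A$ has a self-dual ideal of colength at most $\gcl(A)$, by \cite[Corollary 3.8]{Ana08}.

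\smallskip
(iii) Let $G$ be a cover of length $e(I)$. Let $\mathfrak i\subseteq\mathfrak j$ be the preimages in $G$ of $\overline I/I$ and $K/I$. Since $r\geq2$, we have $\mathfrak j\subseteq\n$. The ring $G$ also covers $R/\overline I$, so Lemmas \ref{basic} and \ref{adj} give $(0:\mathfrak i)\subseteq\mathfrak j$. By (c), both ideals have length $\ell(R/\overline I)$. Therefore $\mathfrak j=(0:\mathfrak i)\cong\omega_{R/\overline I}$, and $\dim_\res\mathfrak j/\n\mathfrak j=r$.

Laplace expansion gives $\overline I\subseteq\m K$. Thus $\mathfrak j/(\mathfrak i+\n\mathfrak j)\cong K/\m K$, which by (a) has dimension $\ord(K)+1\geq r$. It follows that $\mathfrak i\subseteq\n\mathfrak j\subseteq\n^2$. The kernel of $G\to A$ is then contained in $\n^2$, so $R\to G$ is surjective.

Write $G=R/Q$ with $Q\subseteq I$. A Gorenstein ideal of height two is a complete intersection, hence $e(Q)=\ell(G)=e(I)$. By Rees's theorem \cite[Theorem 11.3.1]{HS06}, $Q$ is a reduction of $I$. It is minimal because it has two generators. The converse was shown in (i).
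\end{proof}

Part (ii) answers \cite[Question 3.9]{Ana08} affirmatively for these algebras.

\begin{example}
The ideal $I=(x_1^2,x_1x_2^2,x_2^4)$ has colength $6$ and the reduction $(x_1^2,x_2^4)$. Hence $\gcl(R/I)=8-6=2$, in agreement with the computation in \cite[Section 5]{EHM}.
\end{example}

\begin{example}
Let $f\in\mathbb C[\![x_1,x_2]\!]$ define an isolated singularity. The Jacobian ideal $J_f$ is a minimal reduction of $(f)+J_f$. So the Milnor algebra is a minimal Gorenstein cover of the Tjurina algebra, whose Gorenstein colength is therefore the Milnor number minus the Tjurina number.
\end{example}

In statements about running time, $\res=\mathbb Q$ and $A$ is given by the matrices of multiplication by the variables, in a basis that contains $1$. These are the transposes of the contraction matrices of \cite{EHM}.

\begin{corollary}\label{poly}
For $n=2$, the colength $\gcl(A)$ and a minimal Gorenstein cover of $A$ can be computed in deterministic polynomial time.
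\end{corollary}

\begin{proof}
Put $N=2\ell(A)+1$, so that $N>e(I)$. Proceed as follows.
\begin{enumerate}
\item Compute a basis $f_0,\dots,f_s$ of the polynomials of degree at most $\ell(A)$ in $I$. They generate $I$, since $\m^{\ell(A)}\subseteq I$. Set $g_u=\sum_iu^if_i$ for $u\in\res$.
\item For all integers $0\leq u,v\leq s\binom{N+1}{2}$, compute $c(u,v)=\ell\bigl(R/((g_u,g_v)+\m^N)\bigr)$.
\item Choose a pair minimizing $c$, and return $c(u,v)-\ell(A)$ and $R/(g_u,g_v)$.
\end{enumerate}
These steps are linear algebra of polynomial size.

If $c(u,v)<N$, then $\m^N\subseteq(g_u,g_v)$ by Nakayama's lemma. Hence $c(u,v)\geq e(I)$ always, with equality exactly when $R/(g_u,g_v)$ is a minimal cover.

A proper subspace of $I/\m I$ contains $g_u$ for only finitely many $u$. So some pair $g_u,g_v$ is a system of parameters of the fiber cone $\bigoplus_jI^j/\m I^j$, and thus generates a minimal reduction. Finally, $c(u,v)$ is the dimension of the cokernel of a matrix with $\binom{N+1}2$ rows, whose entries have degree at most $s$ in $u,v$. A non-zero minor of this matrix cannot vanish on the whole grid in step (2). So the value $e(I)$ is attained there.
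\end{proof}

\section{Minimal Gorenstein covers in three variables}

In this section $n=3$. We construct algebras whose colength is the solution of the following approximation problem for subspaces.

\begin{definition}
A subspace $W\subseteq\res^m$ is \emph{split} if it has a basis of vectors with pairwise disjoint supports. For two subspaces $V$ and $W$, set
\[
\dist(V,W)=\dim V+\dim W-2\dim(V\cap W).
\]
We denote by $\sigma(V)$ the least distance from $V$ to a split subspace.
\end{definition}

The zero subspace is split, so $\sigma(V)\leq\dim V\leq m$.

\subsection{Level algebras on a union of lines}

Fix $m\geq3$ and put $d=2m$. Choose $t_1,\dots,t_{d+1}\in\res$ with distinct cubes; in characteristic zero we take $t_j=j$. In the graded ring $P=\res[x_1,x_2,x_3]$, consider
\[
L_j=x_1+t_jx_2+t_j^2x_3\quad(1\leq j\leq d+1),\qquad \Pi=L_1\cdots L_m,\qquad T=P/(\Pi).
\]
The lines $L_i=0$ and $L_j=0$ meet at $p_{ij}=(t_it_j:-t_i-t_j:1)$, and no three of the lines are concurrent. We evaluate forms in the affine plane $x_3=1$.

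Let $Z$ be the set of points $p_{ij}$ with $i\leq m$ and $j\neq i$. Each of the first $m$ lines contains $d$ points of $Z$, so the evaluation $T_j\to\res^Z$ is injective for $j<d$. Moreover,
\[
\dim T_{d-1}=md-\binom m2=|Z|,\qquad\dim T_d=|Z|+m.
\]
Hence evaluation is bijective in degree $d-1$ and surjective in degree $d$. Its kernel $B\subset T_d$ has dimension $m$. The forms
\[
f_i=\prod_{j\leq d+1,\ j\neq i}L_j\qquad(1\leq i\leq m)
\]
vanish on $Z$, and among the first $m$ lines $f_i$ is non-zero only on $L_i=0$. So they are a basis of $B$, which we use to identify $B$ with $\res^m$. Note that $L_if_i=0$ in $T$.

\begin{definition}
Let $V\subseteq B$ be a subspace that contains none of $f_1,\dots,f_m$. We set $A_V=T/(V+T_{>d})$ and
\[
N_m=\dim T_{<d}=\binom{2m+2}{3}-\binom{m+2}{3}.
\]
\end{definition}

\begin{lemma}\label{level}
The algebra $A=A_V$ satisfies $\soc A=A_d$ and $\tr(A)\subseteq A_d$. In particular, $A$ is level and $\ell(A/\soc A)=N_m$.
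\end{lemma}

\begin{proof}
Evaluation on $Z$ is well defined on $A_j$ for $j\leq d$. It shows that multiplication by $x_3$ is injective on $A_j$ for $j<d$. Hence $\soc A=A_d$.

We claim that every non-zero subspace $Y\subseteq A_{d-1}$ satisfies $\dim A_1Y>\dim Y$. Otherwise $A_1Y=x_3Y$. The image of $Y$ in $\res^Z$ is then stable under multiplication by the coordinate functions, so it is a non-zero ideal. It therefore contains the characteristic function of some point $p_{ij}$ with $i\leq m$. This means that $h=\prod_{l\neq i,j}L_l$ belongs to $Y$. Now $f_i=L_jh$ lies in $x_3Y$ and vanishes on $Z$, so it is zero in $A_d$. This contradicts $f_i\notin V$.

It suffices to show that every homogeneous map $\phi:\omega_A\to A$ has image in $A_d$. Suppose that $\phi$ sends $A_{s-j}^\vee$ to $A_j$ for all $j$. Its dual $\phi^\vee$ is again a map $\omega_A\to A$. Let $r_j$ and $r'_j$ be the dimensions in degree $j$ of the images of $\phi$ and $\phi^\vee$. A linear map and its transpose have equal rank, so $r_j=r'_{s-j}$.

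If the image of $\phi$ is not contained in $A_d$, then $0<r_{d-1}<r_d$ by the injectivity of $x_3$ and the claim. Thus $r'_{s-d}>r'_{s-d+1}>0$. The second inequality forces $s-d<d$, and then the first contradicts the injectivity of $x_3$ on $A_{s-d}$.
\end{proof}

For a linear form $F$ on $T_{2d}$, we write $\rad F=\{f\in T_d\mid F(fT_d)=0\}$.

\begin{lemma}\label{split}
\begin{enumerate}
\item[(i)] For every $F$, the subspace $B\cap\rad F$ is split.
\item[(ii)] Every split subspace $W\subseteq B$ equals $\rad F$ for some $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $U=B\cap\rad F$. Consider the indices whose coordinate functions are non-zero on $U$. Call two of them equivalent if these functions are proportional on $U$. For $u=\sum u_if_i\in U$ and an equivalence class $C$, put $u_C=\sum_{i\in C}u_if_i$. For fixed $C$ the vectors $u_C$ form a line, so it is enough to prove that $u_C\in U$.

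The forms $\Pi_{ij}=\Pi/(L_iL_j)$ with $i<j\leq m$ are a basis of $P_{m-2}$, as one sees by evaluating at the points $p_{ij}$. In $T$ we have $f_l\Pi_{ij}=0$ for $l\neq i,j$. There are three cases.
\begin{itemize}
\item If $i,j\in C$, then $u_C\Pi_{ij}=u\Pi_{ij}$.
\item If $i,j\notin C$, then $u_C\Pi_{ij}=0$.
\item If exactly one of them, say $i$, is in $C$, there is $w\in U$ with $w_i=1$ and $w_j=0$. Then $u_C\Pi_{ij}=u_iw\Pi_{ij}$.
\end{itemize}
Hence $u_CT_{m-2}\subseteq UT_{m-2}$. It follows that $u_CT_d\subseteq UT_d$, so $u_C\in\rad F$.

\smallskip
(ii) Fix a basis of $W$ with disjoint supports. We enlarge $Z$ to a finite subscheme $Z'$ of the affine curve $\Pi=0$. For each $i\leq m$ outside all the supports, add one new point of the line $L_i=0$. A form $\sum c_lf_l$ vanishes there if and only if $c_i=0$.

For each basis vector $w$, fix an index $i$ in its support. For every other index $j$ in the support, replace $p_{ij}$ by the scheme of length two with ideal $(L_iL_j,\ w_iL_j+w_jL_i)$. On this scheme, $\sum c_lf_l$ is a unit times $c_iL_j+c_jL_i$. So it vanishes if and only if $(c_i,c_j)$ is a multiple of $(w_i,w_j)$.

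The kernel of $T_d\to\mathcal O(Z')$ is therefore $W$. Since $Z'$ has length $|Z|+m-\dim W$, this map is surjective. The local rings of $Z'$ have length at most two, so they are Gorenstein. Choose a linear form $\theta$ on $\mathcal O(Z')$ with $\theta(gh)$ non-degenerate, and set $F(f)=\theta(f|_{Z'})$. Then $\rad F=W$.
\end{proof}

\subsection{The Gorenstein colength of $A_V$}

\begin{theorem}\label{formula}
We have $\gcl(A_V)=N_m+\sigma(V)$. If $\sigma(V)$ is attained by a split subspace of $V$, then some minimal Gorenstein cover is a quotient of $R$.
\end{theorem}

\begin{proof}
Write $A=A_V=R/I$.

\smallskip
\emph{Upper bound.} We identify $T_j^\vee$ with the space of forms in $S_j$ killed by $\Pi$. For $U\subseteq T_d$, let $U^0\subseteq T_d^\vee$ be its annihilator. By Lemma \ref{level}, $V^0$ generates $I^\perp$.

Let $W$ be split. By Lemma \ref{split}, there is $F\in T_{2d}^\vee$ with $\rad F=W$, that is, $P_d\circ F=W^0$. Put $b=\dim W/(V\cap W)$. Choose $H_1,\dots,H_b\in V^0$ whose classes are a basis of $(V^0+W^0)/W^0$. Adjoin $b$ variables to $R$, with dual variables $z_1,\dots,z_b$, and give all of them degree $d$. Call the new power series ring $R'$, and set
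\[
F'=F+z_1H_1+\dots+z_bH_b,\qquad G=R'/\Ann F'.
\]
Then $G$ is graded Gorenstein with socle in degree $2d$. Since $\Pi\circ F'=0$, we have $\dim G_{2d-j}=\dim G_j\leq\dim T_j$ for $j<d$.

The component of degree $d$ of $R'\circ F'$ is spanned by the $H_i$ and by the polynomials $f\circ F+\sum H_i(f)z_i$ with $f\in T_d$. The $H_i$ are independent on $W$, so taking $f\in W$ yields all the $z_i$. The component is therefore
\[
(V^0+W^0)\oplus\langle z_1,\dots,z_b\rangle_\res.
\]
It contains $V^0$, so $I^\perp\subseteq R'\circ F'$ and $G$ covers $A$. Its dimension is $\dim A_d+\dist(V,W)$. Hence $\ell(G)-\ell(A)\leq N_m+\dist(V,W)$. If $W\subseteq V$, then $b=0$ and $R'=R$.

\smallskip
\emph{Lower bound.} Let $\pi:G\to A$ be a minimal cover, not assumed graded. Put $\fa=\ker\pi$ and $\fb=\pi^{-1}(A_d)=(\fa:\n)$. Lemmas \ref{basic} and \ref{level} give $(0:\fa)\subseteq\fb$. By duality in $G$,
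\[
(0:\fb)=\n(0:\fa)\subseteq\n\fb\subseteq\fa.
\]
We can thus define $G$-modules
\[
X_0=\fa/(0:\fb)\ \subseteq\ X=\fb/(0:\fb).
\]
The form $\lambda(gh)$ induces a non-degenerate bilinear form on $X$. Since $\ell(0:\fb)=\ell(G/\fb)=N_m$,
\begin{equation}\label{excess}
\gcl(A)=\ell(\fa)=N_m+\dim X_0.
\end{equation}
By the upper bound, $\dim X_0\leq\sigma(V)\leq m$, and so $\m^mX_0=0$.

The homomorphism $R\to G$ induces an $R$-linear map $\iota:(\Pi)+\m^d\to X$ with $\iota^{-1}(X_0)=I$. As $\Pi\in I$, we get $\iota(\m^m\Pi)=0$. Recall that $d=2m$ and $\deg\Pi=m$. Hence $\iota$ induces a linear map $\iota_d:T_d\to X$, and $\lambda$ induces a linear form $F$ on $T_{2d}$. The product of $\iota_d(f)$ and $\iota_d(g)$ under the bilinear form is $F(fg)$.

Let $W=B\cap\rad F$, which is split by Lemma \ref{split}. Let $Y=\iota_d(T_d)$, and let $Y^\perp$ be its orthogonal in $X$. From $X/X_0=T_d/V$ and the definition of $W$, we obtain
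\[
Y+X_0=X,\qquad Y\cap X_0=\iota_d(V),\qquad\iota_d(W)\subseteq Y^\perp,\qquad\ker\iota_d\subseteq V\cap W.
\]
Since $\dim X/Y=\dim Y^\perp$, these relations give
\begin{equation}\label{chain}
\begin{aligned}
\dim X_0=\dim\iota_d(V)+\dim Y^\perp&\geq\dim\iota_d(V)+\dim\iota_d(W)\\
&=\dim V+\dim W-2\dim\ker\iota_d\ \geq\ \dist(V,W).
\end{aligned}
\end{equation}
Together with \eqref{excess}, this proves the theorem.
\end{proof}

\subsection{Vertex covers}

Let $\Gamma$ be a simple graph on $\{1,\dots,v\}$, $v\geq 2$, without isolated vertices. Its vertex cover number $\vc(\Gamma)$ is the least number of vertices that meet all edges. It equals $v-\alpha$, where $\alpha$ is the largest size of a set of pairwise non-adjacent vertices.

Let $\xi_1,\dots,\xi_v$ be the coordinates of $\res^v$. To each edge $\{i,j\}$, $i<j$, attach the $2v$ linear forms
\[
\xi_i+t_c\,\xi_j,\qquad1\leq c\leq2v.
\]
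Let $m$ be $2v$ times the number of edges. These forms define a map $\res^v\to\res^m$, under which a non-zero vector has an image with at least $2v-1$ non-zero coordinates. So the map is injective and its image $V$ contains no coordinate vector. We identify $V$ with $\res^v$ and set $A_\Gamma=A_V$.

\begin{theorem}\label{hard}
The level algebra $A_\Gamma$ has embedding dimension three and
\[
\gcl(A_\Gamma)=\ell(A_\Gamma/\soc A_\Gamma)+\vc(\Gamma).
\]
Consequently, computing the Gorenstein colength of quotients of $R=\mathbb Q[\![x_1,x_2,x_3]\!]$ is NP-hard. This remains true if the colength is taken over $\mathbb C$, or if only quotients of $R$ are allowed as covers.
\end{theorem}

\begin{proof}
We show that $\sigma(V)=v-\alpha$. The basis vectors of $\res^v$ indexed by pairwise non-adjacent vertices have disjoint supports in $\res^m$. Thus $V$ contains a split subspace of dimension $\alpha$, and $\sigma(V)\leq v-\alpha$.

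Conversely, let $W$ be split with $\dist(V,W)=\sigma(V)$, and put $U=V\cap W$. Then $\dim W\leq v+\sigma(V)<2v$. Since $W$ is split, at most $\dim W$ coordinate functions of $\res^m$ are pairwise linearly independent on $W$. If $\xi_i$ and $\xi_j$ were independent on $U$ for some edge $\{i,j\}$, that edge would provide $2v$ such functions. So they are dependent on $U$ for every edge.

Now choose $\dim U$ of the $\xi_i$ that form a basis of $U^\vee$. The corresponding vertices are pairwise non-adjacent. Hence $\dim U\leq\alpha$ and $\sigma(V)\geq v-\dim U\geq v-\alpha$.

Theorem \ref{formula} gives the formula, over every infinite field, and shows that some quotient of $R$ is a minimal cover. For $t_j=j$, the algebra $A_\Gamma$ has length $O(m^3)$, and it is defined by forms of degree at most $2m+1$ with integer coefficients of polynomial bit size. Its multiplication matrices can therefore be computed from $\Gamma$ in polynomial time. Computing $\vc(\Gamma)$ is NP-hard \cite{Kar72}.
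\end{proof}

\subsection{The embedding dimension of minimal covers}

By \cite[Section 4]{EHM}, a minimal cover satisfies $\embd(G)\leq\tau(A)+\gcl(A)-1$ when $A$ is not Gorenstein. Theorem \ref{two} shows that no extra variable occurs if $\embd(A)=2$. In embedding dimension three the number of extra variables is unbounded.

\begin{theorem}\label{extra}
For every $b\geq2$ there is a level algebra of embedding dimension three all of whose minimal Gorenstein covers have embedding dimension at least $b+2$.
\end{theorem}

\begin{proof}
Take $m=4b+1$ and $A=A_V=R/I$, where
\[
V=\Bigl\{\sum_ic_if_i\ \Bigm|\ \sum_ic_it_i^{3j}=0\ \text{ for }0\leq j<b\Bigr\}.
\]
By Vandermonde's determinant, any $b$ of the $f_i$ give a basis of $B/V$. The classes of the tensors $L_i\otimes f_i$ in $P_1\otimes(B/V)$ have coordinates $(1,t_i,\dots,t_i^{3b-1})$, so they span this space. Since $L_if_i=0$ in $T$, it follows that
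\begin{equation}\label{same}
T_1B=T_1V.
\end{equation}

We have $\dist(V,B)=b$, and we claim that every other split subspace $W$ is farther from $V$. Let $j\leq b$ be the dimension of the image of $W$ in $B/V$. Then
\[
\dist(V,W)=2j-b+(m-\dim W).
\]
If $j=b$, this exceeds $b$. If $j<b$, then $W$ contains at most $j$ of the $f_i$. Hence $\dim W\leq(m+j)/2$, and $\dist(V,W)\geq m/2-b>b$. This proves the claim.

Let $G$ be a minimal cover, with the notation of the proof of Theorem \ref{formula}. Then $\dim X_0=b$, $W=B$, and both inequalities in \eqref{chain} are equalities. Therefore
\[
\iota_d(V)=0,\qquad Y\cap X_0=0,\qquad Y^\perp=\iota_d(B)\subseteq Y.
\]

Next we show that $\n X=0$. If $g\in\n$ kills $Y^\perp$, then $gX\subseteq Y$, because multiplication by $g$ is self-adjoint. Also $gX\subseteq X_0$, so $gX=0$. By \eqref{same}, $\m$ kills $Y^\perp$, hence $\m X=0$. The space $\fa Y$ is the image of $P_d\,\fa$ in $X$, so it lies in $\m X=0$. Thus $\fa$ also kills $Y^\perp$, and $\fa X=0$. Since $\n=\m G+\fa$, we get $\n X=0$.

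Finally, $\n^2$ is the sum of $\n\fa$ and the image of $\m^2$ in $G$. So $\fa\cap\n^2$ is the sum of $\n\fa$ and the image of $I$, and its image in $X_0$ is $\iota(I)$. The ideal $I$ is generated by $\Pi$, lifts of $V$, and $\m^{d+1}$. As $\m X=0$ and $\iota_d(V)=0$, the space $\iota(I)$ is spanned by $\iota(\Pi)$. We conclude that
\[
\embd(G)=3+\dim\fa/(\fa\cap\n^2)\geq3+\dim X_0/\iota(I)\geq b+2.\qedhere
\]
\end{proof}

\begin{example}
For $b=2$ we have $m=9$, $d=18$, $N_9=975$, $\dim T_{18}=135$ and $\dim V=7$. The algebra $A_V$ has length $1103$ and Gorenstein colength $977$, and none of its minimal covers is a quotient of $\res[\![x_1,x_2,x_3]\!]$. In the notation of \cite{EHM}, the variety $MGC^3(A_V)$ is empty.
\end{example}

\begin{thebibliography}{Ana09}

\bibitem[Ana08]{Ana08} H. Ananthnarayan, \emph{The Gorenstein colength of an Artinian local ring}, J. Algebra 320 (2008), 3438--3446.

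\bibitem[Ana09]{Ana09} H. Ananthnarayan, \emph{Computing Gorenstein colength}, J. Commut. Algebra 1 (2009), 343--359; arXiv:0810.4542.

\bibitem[EH18]{EH18} J. Elias and R. Homs, \emph{On low Gorenstein colength}, J. Algebra 513 (2018), 368--387.

\bibitem[EHM]{EHM} J. Elias, R. Homs and B. Mourrain, \emph{Computing minimal Gorenstein covers}, arXiv:1901.04165.

\bibitem[ES17]{ES17} J. Elias and M. Silva Takatuji, \emph{On Teter rings}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 125--139.

\bibitem[Han03]{Han03} D. Hanes, \emph{Notes on the Hilbert--Kunz function}, J. Algebra 265 (2003), 619--630.

\bibitem[HS06]{HS06} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[HSV]{HSV} C. Huneke, I. Smirnov and J. Validashti, \emph{A generalization of an inequality of Lech relating multiplicity and colength}, arXiv:1711.06951.

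\bibitem[HV06]{HV06} C. Huneke and A. Vraciu, \emph{Rings that are almost Gorenstein}, Pacific J. Math. 225 (2006), 85--102.

\bibitem[Iar84]{Iar84} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337--378.

\bibitem[Kar72]{Kar72} R. M. Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem[Kun69]{Kun69} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969), 772--784.

\bibitem[Lec60]{Lec60} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

\bibitem[Lip94]{Lip94} J. Lipman, \emph{Adjoints of ideals in regular local rings}, Math. Res. Lett. 1 (1994), 739--755.

\bibitem[MR14]{MR14} E. Milman and L. Rotem, \emph{Complemented Brunn--Minkowski inequalities and isoperimetry for homogeneous and non-homogeneous measures}, Adv. Math. 262 (2014), 867--908.

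\bibitem[MS]{MS} L. Ma and I. Smirnov, \emph{Lech--Mumford constant and stability of local rings}, arXiv:2508.19893.

\end{thebibliography}
\end{document}
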